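\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf 1}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cEo}{\mathcal E^{(0)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\mc}{\mu^{(c)}}
\newcommand{\D}{\mathrm D}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Conservativeness and escape rate of jump-diffusions]
{Logarithmic energy, conservativeness and the sharp escape rate of symmetric jump-diffusions}
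\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric jump-diffusion is shown to be conservative whenever the constant function can be approximated by cut-off functions of small logarithmic energy. This test strictly extends the Grigor'yan-type volume and capacity tests, needs no pointwise bound on the coefficients, and is optimal among tests that use only the distribution of the energy density. For an adapted distance we also determine the fastest escape rate compatible with a prescribed volume growth, including the constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec:intro}

Let $X$ be a locally compact separable metric space, $m$ a Radon measure on $X$ with full support, and $(\cE,\cF)$ a regular symmetric Dirichlet form in $L^2(X;m)$ without killing measure. Elements of $\cF$ are always taken quasi-continuous. With $\D u(x,y)=u(x)-u(y)$, the Beurling--Deny formula \cite{FOT} reads
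\[
\cE(u,v)=\mc_{u,v}(X)+\iint \D u\,\D v\,dJ .
\]
Here $J$ is the symmetric jump measure, and $\mc_{u,v}$ is the energy measure of the strongly-local part, normalized to be $\nabla u\cdot\nabla v\,dx$ when the generator is the Laplacian. We write $\cE[u]=\cE(u,u)$. The semigroup, the resolvent and the Hunt process are denoted by $(P_t)$, $(G_\lambda)$ and $((Z_t),\Pp_x)$. The form is \emph{conservative} if $P_t1=1$ $m$-a.e.\ for all $t>0$.

Following \cite{DHLZ}, we call a continuous $\rho:X\to[0,\infty)$ a \emph{radial function} if $\chi\circ\rho\in\cF$ for every compactly supported Lipschitz function $\chi$ on $[0,\infty)$. Then $\rho\in\cF_{\rm loc}$, and the balls $B_r=\{\rho<r\}$ have finite volume $V(r)=m(B_r)$. The model case is the distance from a point. Volume tests are usually stated under the following condition:
\begin{itemize}
\item[(M)] $\displaystyle \mc_{\rho,\rho}(dx)+\int_X\bigl(1\wedge(\D\rho)^2\bigr)\,J(dx,dy)\le M\,m(dx)$ for a constant $M$.
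\end{itemize}

\medskip

A.~Grigor'yan \cite{Gr86} proved that Brownian motion on a complete Riemannian manifold is conservative if
\begin{equation}\label{eq:Gri}
\int_1^\infty\frac{r\,dr}{\log(e+V(r))}=\infty ,
\end{equation}
and K.-Th.~Sturm \cite{Sturm} extended this to strongly-local forms. For jump-diffusions satisfying (M), J.~Masamune, T.~Uemura and J.~Wang \cite[Theorem 1.1]{MUW}, improving on \cite{GHM}, obtained conservativeness from
\begin{equation}\label{eq:MUW}
\liminf_{r\to\infty}\frac{\log V(r)}{r\log r}<\infty ;
\end{equation}
see also \cite{Sh15} for coefficients that grow at infinity. The gap between \eqref{eq:MUW} and \eqref{eq:Gri} was closed for graphs in \cite{Folz,Huang,HKS}. Very recently, Q.~Gu, L.~Hao, X.~Huang and Y.~Sun \cite{GHHS} for graphs, and Y.~Ding, X.~Huang, S.~Liu and C.~Zhou \cite[Theorems 1.1 and 4.2]{DHLZ} in the present setting, showed that under (M) it suffices to assume \eqref{eq:Gri}, or only
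\begin{equation}\label{eq:cap}
\int_1^\infty\frac{r\,dr}{\log(e+\Capa(B_r))}=\infty ,
\end{equation}
where $\Capa$ is the capacity of order zero. This is the strongest test of this type that we know. It is false if (M) is simply omitted \cite[Example 4.6]{DHLZ}.

\bigskip

Our first aim is a test that does without (M). Fix a decomposition $J=J_0+J_1$ into symmetric positive measures such that
\begin{equation}\label{eq:J1}
J_1(dx,X)\le M_1\,m(dx)
\end{equation}
for a constant $M_1$. The choice $J_1=0$ is always allowed. Let $\cEo$ be the form $\cE$ with $J$ replaced by $J_0$. For a Borel set $A$, put
\[
\kappa(A)=\inf_{v\in\cF}\Bigl\{\cEo[v]+m\bigl(A\cap\{v<1\}\bigr)\Bigr\}.
\]
Thus $\kappa(A)\le m(A)\wedge\Capa(A)$, where $\Capa(A)=\inf\{\cEo[v]:v\in\cF,\ v\ge1\text{ on }A\}$. If $u\in\cF+\R$ or $u$ is a radial function, define
\[
\mu_u(dx)=\mc_{u,u}(dx)+\int_X\bigl(u(y)-u(x)\bigr)_+^2\,J_0(dx,dy).
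\]
Only the jumps that increase $u$ are counted. When $\mu_u$ is $\sigma$-finite, let $\mu_u=\Gamma[u]\,m+\mu_u^s$ be its Lebesgue decomposition, and define the \emph{logarithmic energy} by
\[
\Lambda(u;A)=\mu^s_u(A)+\int_0^\infty\log\Bigl(1+\kappa\bigl(A\cap\{\Gamma[u]>s\}\bigr)\Bigr)\,ds,
\qquad \Lambda(u)=\Lambda(u;X).
\]

\begin{theorem}\label{thm1}
Each of the following conditions implies that $(\cE,\cF)$ is conservative.
\begin{itemize}
\item[(i)] There are $\phi_n\in\cF$ with $0\le\phi_n\le1$, $\phi_n\to1$ $m$-a.e.\ and $\Lambda(1-\phi_n)\to0$.
\item[(ii)] There is a radial function $\rho$ such that $\mu_\rho$ is finite on balls and
\[
\int_1^\infty\frac{r\,dr}{1+\Lambda(\rho;B_r)}=\infty .
\]
\end{itemize}
\end{theorem}

Under (M), the choice $J_1=\I_{\{|\D\rho|>1\}}J$ gives
\[
\Lambda(\rho;B_r)\le M\log\bigl(1+V(r)\wedge\Capa(B_r)\bigr).
\]
Hence Theorem \ref{thm1} contains the tests \eqref{eq:Gri}, \eqref{eq:MUW} and \eqref{eq:cap}. Since $\Lambda(1-\phi)\le\cE[\phi]$, condition (i) also holds for every recurrent form, by \cite[Theorem 1.6.3]{FOT}. The gain over \eqref{eq:cap} is strict, and it is of two kinds. Pointwise bounds on the coefficients are replaced by integral bounds, so that the theorem covers transient forms for which no radial function satisfies (M) (Examples \ref{ex:Lp} and \ref{ex:noM}). It also covers forms for which such functions exist, but \eqref{eq:cap} fails for all of them (Example \ref{ex:ends}).

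The function $\log(1+\cdot)$ in $\Lambda$ cannot be improved, either at zero or at infinity: Proposition \ref{prop:dist} determines exactly which distributions of $\Gamma[\rho]$ force conservativeness. For an individual form, (i) is not necessary. Indeed, on Riemannian manifolds it is invariant under quasi-isometries, and by a theorem of T.~Lyons \cite{Lyons} no condition with this invariance characterizes conservativeness.

\bigskip

Conservativeness is a statement about the divergence of the exit times
\[
\tau_R=\inf\{t\ge0:Z_t\notin B_R\}.
\]
We next ask how fast a volume bound forces them to diverge. Call $f:[0,\infty)\to(0,\infty)$ a \emph{growth function} if it is continuous, nondecreasing and unbounded, and $\int^\infty r\,dr/f(r)=\infty$. Define
\begin{equation}\label{eq:Tf}
T_f(R)=\inf_g\int_0^R\frac{dr}{g'(r)},
\end{equation}
where $g$ runs over the absolutely continuous nondecreasing functions on $[0,R]$ with $0\le g\le f$. The minimizer is identified in Lemma \ref{lem:T}. One always has $T_f(R)\ge\frac12\int_0^Rr\,dr/f(r)$, and $T_f(R)=R^2/f(R)$ if $f$ is concave. Consider the following set (E) of conditions, where $C,\delta>0$ are constants:
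\begin{itemize}
\item[(E-1)] $\displaystyle \mc_{\rho,\rho}(dx)+\int_X(\D\rho)^2\,J(dx,dy)\le m(dx)$;
\smallskip
\item[(E-2)] $V(r)\le Ce^{f(r)}$ for $r>0$;
\smallskip
\item[(E-3)] $\displaystyle \int_X\I_{\{|\D\rho|>r\}}\,J(dx,dy)\le\frac{C}{r^\delta\,T_f(r)}\,m(dx)$ for $r\ge1$.
\end{itemize}
Condition (E-3) follows from (E-1) if $f(r)\ge cr^\alpha$ for some $c>0$ and $\alpha\in(0,1]$, because then $T_f(r)\le r^{2-\alpha}/c$. It holds for every $f$ if $\int|\D\rho|^{2+\delta}J(dx,dy)\le Cm(dx)$. In particular it is no restriction for diffusions, or when the jump range is bounded.

\begin{theorem}\label{thm2}
Let $\rho$ be a radial function and $f$ a growth function satisfying {\rm(E)}. Then, for $m$-a.e.\ $x$ and $\Pp_x$-almost surely,
\begin{equation}\label{eq:thm2}
\liminf_{R\to\infty}\frac{\tau_R}{T_f(R)}\ge1
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{T_f(\rho(Z_t))}{t}\le1 .
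\end{equation}
Conversely, for every growth function $f$ there is a diffusion on $[0,\infty)$ which satisfies {\rm(E)} and gives equality in both parts of \eqref{eq:thm2}.
\end{theorem}

In particular,
\begin{equation}\label{eq:HQ}
\limsup_{t\to\infty}\frac1t\int_0^{\rho(Z_t)}\frac{r\,dr}{f(r)}\le2 ,
\end{equation}
and the constant $2$ is attained for $f(r)=1+r^2$. Escape rates in terms of volume go back to \cite{Gr99,GH}. E.~P.~Hsu and G.~Qin \cite{HQ} proved a bound of the type \eqref{eq:HQ} on complete manifolds, with non-sharp constants and with $f(r)+\log\log r$ in place of $f(r)$. See \cite{HS} for graphs and \cite{Sh16} for jump-diffusions. B.~Vir\'ag \cite{Virag} found sharp constants for discrete time random walks on graphs of exponential or polynomial boundary growth. To our knowledge, the sharp rate for a general $f$ and the removal of the term $\log\log r$ are new even for Brownian motion on manifolds.

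\bigskip

Both proofs work with a resolvent $h$, as do \cite{Virag,GHHS,DHLZ}. Testing its equation with truncations and logarithms of $h$ is the method of \cite{DHLZ}. What we add are test functions that couple a cut-off function with a function of $h$ fitted to it, and, for Theorem \ref{thm2}, a summation over scales by the maximal ergodic theorem.

Section \ref{sec:pre} contains the energy inequalities for the resolvent. Theorem \ref{thm1} is proved in Section \ref{sec:cons}, and \eqref{eq:thm2} in Section \ref{sec:rate}. Section \ref{sec:ex} establishes the sharpness of both theorems and gives applications.

\section{Preliminaries: the One-Sided Energy of the Resolvent}\label{sec:pre}

We use the following standard facts; see \cite[Sections 3.2 and 4.5]{FOT} and \cite[Section 4.3]{CF}. The measures $\mc_{u,v}$ and the marginals of $J$ charge no exceptional set. For bounded $u,v\in\cF$ and a positive Borel function $Q$,
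\begin{equation}\label{eq:CS}
2|\mc_{u,v}|\le Q^{-1}\mc_{u,u}+Q\,\mc_{v,v}.
\end{equation}
Moreover, $|\mc_{u,v}|(\{u\in N\})=0$ for every Lebesgue null set $N\subset\R$, and $\mc_{F(u),v}=F'(u)\mc_{u,v}$ for Lipschitz $F$. In particular,
\begin{equation}\label{eq:loc}
\mc_{u_1,v}=\mc_{u_2,v}\quad\text{on }\{u_1=u_2\}.
\end{equation}
These facts extend to radial functions by localization, and adding a constant to a function does not change its energy measures.

Let $\cC$ be the set of compactly supported continuous functions $\xi$ with $0\le\xi\le1$ and $\int\xi\,dm\le1$. Let $U\supset\supp\xi$ be open, let $\tau_U$ be the exit time from $U$, and put $\cF_U=\{w\in\cF:w=0\text{ q.e.\ on }X\setminus U\}$. If $G^U_\lambda$ is the resolvent of the process killed at $\tau_U$ \cite[Section 4.4]{FOT}, then $h=\lambda G_\lambda^U\xi$ belongs to $\cF_U$ and satisfies $0\le h\le\lambda G_\lambda\xi\le1$ and $\int h\,dm\le1$. Furthermore,
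\begin{gather}
\cE(h,w)=\lambda\int(\xi-h)w\,dm\qquad(w\in\cF_U),\label{eq:res}\\
\int(\xi-h)\,dm=\int\xi(x)\,\Ee_x\bigl[e^{-\lambda\tau_U}\bigr]\,m(dx).\label{eq:Lap}
\end{gather}

In the rest of this section and in Section \ref{sec:cons} we take $U=X$ and $\lambda=1$, so that $h=G_1\xi$. For bounded $w\in\cF$, define the positive measure
\[
\pi_w(dx)=\bigl(\mc_{h,w}\bigr)^+(dx)+2\int_X(\D h)_+(\D w)_+\,J_0(dx,dy).
\]
By the symmetry of $J_0$, we have $\cEo(h,w)\le\pi_w(X)$. The next lemma replaces locality, which fails for the jump part.

\begin{lemma}\label{lem:comp}
If $w,\Psi\in\cF$ are bounded and $w\le\Psi$, then $\pi_\Psi\le\pi_w$ on $\{\Psi=w\}$.
\end{lemma}

\begin{proof}
The local parts agree on this set by \eqref{eq:loc}. If $\Psi(x)=w(x)$, then $\Psi(x)-\Psi(y)\le w(x)-w(y)$ for all $y$.
\end{proof}

\begin{lemma}\label{lem:pi}
Let $v\in\cF$ be bounded, let $\eta$ be Lipschitz and nondecreasing on $[0,1]$ with $\eta(0)=0$, and put $w=v-\eta(h)$.
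\begin{itemize}
\item[(a)] For every $t>0$, $\ \pi_w(\{h\le t\})\le\bigl(t\,\cEo[v]\bigr)^{1/2}$.
\item[(b)] Suppose that $\eta$ is concave and $\eta'>0$, where $\eta'$ is the left derivative (the right derivative at $0$). Then $\pi_w\le(2\eta'(h))^{-1}\mu_{1-v}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $\eta$ is nondecreasing, $\pi_w\le\pi_v$. In the integrals defining $\pi_v(\{h\le t\})$ we may replace $h$ by $h\wedge t$. For the local part this is \eqref{eq:loc}, and the jump part involves only pairs with $h(y)<h(x)\le t$. By symmetry and the Cauchy--Schwarz inequality,
\[
\pi_v(\{h\le t\})\le|\mc_{h\wedge t,v}|(X)+\iint|\D(h\wedge t)|\,|\D v|\,dJ_0
\le\bigl(\cEo[h\wedge t]\,\cEo[v]\bigr)^{1/2}.
\]
Finally, $\cEo[h\wedge t]\le\cE(h,h\wedge t)\le t$ by \eqref{eq:res}.

(b) By \eqref{eq:CS}, $\mc_{h,w}=\mc_{h,v}-\eta'(h)\mc_{h,h}\le(4\eta'(h))^{-1}\mc_{v,v}$. If $h(x)>h(y)$, concavity gives
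\[
\D h\,\D w\le\D h\,\D v-\eta'(h(x))(\D h)^2\le\frac{(v(x)-v(y))_+^2}{4\eta'(h(x))}.
\]
Taking positive parts and integrating proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm1}: the Conservation Property}\label{sec:cons}

Let $\xi\in\cC$ and $h=G_1\xi$, and put
\[
\nu(dy)=\xi(y)\,m(dy)+2\int_{x\in X}h(x)\,J_1(dx,dy).
\]
By \eqref{eq:J1}, $\nu$ is absolutely continuous with respect to $m$, and $\nu(X)\le1+2M_1$. The theorem rests on the following bound for the loss of mass.

\begin{lemma}\label{lem:key1}
There is a constant $C$, depending only on $M_1$, such that for all $\phi\in\cF$ with $0\le\phi\le1$, all integers $k\ge1$ and all $\beta>0$,
\begin{equation}\label{eq:key1}
\int(\xi-h)\,dm\le\int(1-\phi)\,d\nu+C\Bigl(2^{-k/2}+\beta+\frac{2^k}{\beta}\Lambda(1-\phi)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $L>\Lambda(1-\phi)$. Write $\mu=\mu_{1-\phi}$, which is a finite measure. Let $\gamma$ be a finite Borel version of $\Gamma[1-\phi]$ that vanishes on an $m$-null set carrying $\mu^s$.

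\smallskip
\emph{Step 1: the layers of $\gamma$.}
For $j\in\Z$, let $t_j$ be the length of the interval $\{s>0:\kappa(\{\gamma>s\})\ge2^j\}$. Since
\[
\sum_{j:\,2^j\le y}(1\wedge2^j)\le5\log(1+y)\qquad(y\ge0),
\]
we have $\sum_j(1\wedge2^j)t_j\le5L$. The numbers $s_j=t_j+2^{-j/2}L$ therefore decrease from $\infty$ to $0$ and satisfy
\begin{equation}\label{eq:sj}
\sum_{j\in\Z}(1\wedge2^j)s_j\le CL .
\end{equation}
Also $\kappa(\{\gamma>s_j\})<2^j$. Hence, after truncation, there are $v_j\in\cF$ with $0\le v_j\le1$ and
\begin{equation}\label{eq:vj}
\cEo[v_j]+m(\{\gamma>s_j,\ v_j<1\})<2^j .
\end{equation}
The sets $A_j=\{s_j<\gamma\le s_{j-1}\}$ partition $\{\gamma>0\}$, and $\mu(\{\gamma=0\})=\mu^s(X)<L$. So we can fix $N>k$ such that $A_*=X\setminus\bigcup_{|j|\le N}A_j$ satisfies $\mu(A_*)\le L$.

\smallskip
\emph{Step 2: the test function.}
Put $z_j=4^{-j-k}$ and
\[
\eta(z)=\beta z+\frac1\beta\sum_{i=-k}^{N-1}s_i\Bigl(1\wedge\frac z{z_i}\Bigr).
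\]
This function is concave and Lipschitz with $\eta'\ge\beta$. By \eqref{eq:sj}, $\eta(1)\le\beta+C2^kL/\beta$. Define
\[
w=\phi-\eta(h),\qquad w_j=v_j-\Bigl(\frac h{z_j}-1\Bigr)_+,\qquad
\Psi=\max\{0,w,w_{-N},\dots,w_N\}.
\]
Then $\Psi\in\cF$, $0\le\Psi\le1$ and $1-\Psi\le1-\phi+\eta(1)$. By symmetry,
\[
\iint\D h\,\D\Psi\,dJ_1=2\iint h(x)\bigl(\Psi(x)-\Psi(y)\bigr)\,dJ_1\le2\iint h(x)\bigl(1-\Psi(y)\bigr)\,dJ_1 .
\]
Together with \eqref{eq:res}, this gives
\begin{equation}\label{eq:loss}
\begin{aligned}
\int(\xi-h)\,dm&\le\cE(h,\Psi)+\int\xi(1-\Psi)\,dm\le\pi_\Psi(X)+\int(1-\Psi)\,d\nu\\
&\le\pi_\Psi(X)+\int(1-\phi)\,d\nu+C\bigl(\beta+2^kL/\beta\bigr).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: the estimate of $\pi_\Psi(X)$.}
The space is covered by $\{\Psi=0\}$, the sets $Y_j=\{\Psi=w_j\}$ with $|j|\le N$, and $Y=\{\Psi=w\}\setminus\bigcup_jY_j$. By Lemma \ref{lem:comp}, $\pi_\Psi(\{\Psi=0\})=0$. On $Y_j$ we have $w_j\ge0$, and so $h\le1\wedge2z_j$. Lemmas \ref{lem:comp} and \ref{lem:pi}(a) and \eqref{eq:vj} yield
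\begin{equation}\label{eq:Yj}
\sum_{|j|\le N}\pi_\Psi(Y_j)\le\sum_{j\in\Z}\bigl((1\wedge2z_j)2^j\bigr)^{1/2}\le C2^{-k/2}.
\end{equation}
On $Y$ we use Lemmas \ref{lem:comp} and \ref{lem:pi}(b):
\begin{equation}\label{eq:Y}
2\pi_\Psi(Y)\le\int_Y\frac{d\mu}{\eta'(h)}\le\frac L\beta+\sum_{|j|\le N}\int_{Y\cap A_j}\frac{\gamma}{\eta'(h)}\,dm .
\end{equation}
A point at which $v_j=1$ and $h\le z_j$ has $w_j=1=\Psi$, so it does not belong to $Y$. Hence, by \eqref{eq:vj},
\begin{equation}\label{eq:small}
m\bigl(Y\cap A_j\cap\{h\le z_j\}\bigr)\le2^j\qquad(|j|\le N).
\end{equation}

If $j\le-k$, then $z_j\ge1\ge h$, and the $j$-th integral in \eqref{eq:Y} is at most $2^js_{j-1}/\beta$. By \eqref{eq:sj}, these terms add up to at most $CL/\beta$.

Now let $-k<j\le N$ and $x\in A_j$. Let $i$ be the largest integer in $[-k,j-1]$ with $h(x)\le z_i$; it exists because $z_{-k}=1$. Then
\[
\eta'(h(x))\ge\frac{s_i}{\beta z_i}\ge\frac{\gamma(x)}{\beta z_i},\qquad z_i\le4\bigl(h(x)\vee z_j\bigr).
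\]
Thus $\gamma/\eta'(h)\le4\beta(h\vee z_j)$ on $A_j$. By \eqref{eq:small}, the terms with $j>-k$ add up to at most
\[
4\beta\Bigl(\int h\,dm+\sum_{j>-k}2^jz_j\Bigr)\le8\beta .
\]
Therefore $\pi_\Psi(Y)\le C(\beta+L/\beta)$. Inserting this and \eqref{eq:Yj} in \eqref{eq:loss}, and letting $L\downarrow\Lambda(1-\phi)$, we obtain \eqref{eq:key1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume (i). Apply \eqref{eq:key1} to $\phi_n$, and let first $n\to\infty$, then $\beta\to0$ and $k\to\infty$. By dominated convergence,
\[
\int\xi\,(1-G_11)\,dm=\int(\xi-h)\,dm\le0\qquad\text{for all }\xi\in\cC.
\]
Hence $G_11=1$ $m$-a.e., which is equivalent to conservativeness.

It remains to deduce (i) from (ii). The set function $\kappa$ is monotone and insensitive to $m$-null sets. It is subadditive, because $\cEo[v_1\vee v_2]\le\cEo[v_1]+\cEo[v_2]$. Hence $\log(1+\kappa)$ is subadditive too.

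Put $L_k=1+\Lambda(\rho;B_{2^k})$. By (ii) and monotonicity, $L_k<\infty$ and $\sum_k4^k/L_k=\infty$. Given $n\ge1$, choose $n'$ with $\sum_{k=n}^{n'}4^k/L_k\ge n$, and set
\[
c_k=\frac{2^k}{L_k},\qquad
\vartheta(s)=\max_{n\le k\le n'}c_k\I_{[0,2^k)}(s),\qquad
K=\int_0^\infty\vartheta\,ds\ge\frac12\sum_{k=n}^{n'}\frac{4^k}{L_k}.
\]
The function $\phi_n=K^{-1}\int_\rho^\infty\vartheta\,ds$ belongs to $\cF$ and takes values in $[0,1]$. Since $K\ge2^n\vartheta(0)$, we have $1-\phi_n\le2^{-n}\rho\to0$. As $\vartheta$ is nonincreasing,
\[
\bigl(\phi_n(x)-\phi_n(y)\bigr)_+\le K^{-1}\vartheta(\rho(x))\bigl(\rho(y)-\rho(x)\bigr)_+ .
\]
With the chain rule, this shows that $\mu_{1-\phi_n}\le K^{-2}\vartheta(\rho)^2\mu_\rho$. Up to a null set, $\{\Gamma[1-\phi_n]>s\}$ is therefore contained in the union of the sets $B_{2^k}\cap\{\Gamma[\rho]>K^2s/c_k^2\}$, $n\le k\le n'$. Likewise $\mu^s_{1-\phi_n}(X)\le K^{-2}\sum_kc_k^2\mu_\rho^s(B_{2^k})$. By subadditivity,
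\[
\Lambda(1-\phi_n)\le\frac1{K^2}\sum_{k=n}^{n'}c_k^2L_k\le\frac2K\le\frac4n .
\]
This proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm2}: the Escape Rate}\label{sec:rate}

We first solve the variational problem \eqref{eq:Tf}, by the classical level function construction; cf.\ \cite{Halperin}. Fix $R>0$, and let $g_R$ be the greatest convex function on $[0,R]$ with $g_R(0)=0$ and $g_R\le f$. It is continuous, satisfies $g_R(R)=f(R)$ and $g_R(s)\ge f(0)s/R$, and is affine near each point of $(0,R)$ at which $g_R<f$. With $g_R'$ the right derivative, put
\[
\theta=\theta_R=1/g_R'\quad\text{on }[0,R),\qquad
\ell(t)=\sup\{s<R:\theta(s)^2>t\}\quad\text{for }0<t<\theta(0)^2 .
\]
The function $\theta$ is positive, bounded, nonincreasing and right-continuous. Thus $\ell(t)>0$, and either $\ell(t)=R$ or $g_R$ is not affine near $\ell(t)$. In both cases
\begin{equation}\label{eq:contact}
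g_R(\ell(t))=f(\ell(t)).
\end{equation}

\begin{lemma}\label{lem:T}
The following statements hold.
\begin{itemize}
\item[(a)] $T_f(R)=\int_0^R\theta\,ds=\int_0^{\theta(0)^2}f(\ell(t))\,dt$.
\item[(b)] If $0<r<R$, then $\theta(r)^2f(r)\le T_f(R)$ and $\bigl(\int_0^r\theta\,ds\bigr)^2\le T_f(r)T_f(R)$.
\item[(c)] $T_f$ is continuous and nondecreasing, $T_f(cR)\le c^2T_f(R)$ for $c\ge1$, and
\[
\frac12\int_0^R\frac{s\,ds}{f(s)}\le T_f(R)\le\frac{R^2}{f(0)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<r\le R$, and let $g$ be admissible for $T_f(r)$. By Fubini's theorem and \eqref{eq:contact},
\[
\int_0^r\theta^2g'\,ds\le\int_0^{\theta(0)^2}f(\ell(t))\,dt=\int_0^R\theta^2g_R'\,ds=\int_0^R\theta\,ds .
\]
The Cauchy--Schwarz inequality then gives $\bigl(\int_0^r\theta\bigr)^2\le\int_0^R\theta\cdot\int_0^r1/g'$. Since $g_R$ is admissible for $T_f(R)$, this proves (a) and the second part of (b). The first part of (b) follows from (a), as $\ell(t)\ge r$ for $t<\theta(r)^2$.

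Restricting an admissible $g$ shows that $T_f$ is nondecreasing, and passing to $g(\cdot/c)$ shows that $T_f(cR)\le c^2T_f(R)$. These two facts imply continuity. The upper bound comes from $g(s)=f(0)s/R$. For the lower bound, let $H=\int_0^Rs\,ds/g_R(s)<\infty$. Integration by parts gives $\int_0^Rs^2g_R'/g_R^2\,ds\le2H$, so that $H^2\le2H\,T_f(R)$ by the Cauchy--Schwarz inequality. It remains to use $g_R\le f$.
\end{proof}

From now on we assume (E). By Theorem \ref{thm1} with $J_1=0$, the form is conservative. Fix $\ep\in(0,1/12)$ and $\xi\in\cC$. Constants $C$ may depend on these data, but not on $R$. Given $R$, put $T=T_f(R)$, and define $r\in(0,R)$ by
\[
\int_0^r\theta\,ds=\ep T .
\]
By Lemma \ref{lem:T} and the monotonicity of $\theta$,
\begin{equation}\label{eq:r}
\ep^2T\le T_f(r)\le r^2/f(0),\qquad r\,\theta(r)\le\ep T .
\end{equation}
In particular, $r\to\infty$ as $R\to\infty$. Set
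\[
a=\min\Bigl\{\ep f(r),\ \frac\delta2\log r\Bigr\},\qquad b=\frac r{4a},\qquad A=B_R\setminus B_{r/2},
\]
\[
S_*=(1-6\ep)T,\qquad\beta=a/S_*,\qquad\lambda=e^{2\ep}\beta .
\]
We take $R$ so large that $a\ge1/\ep$, $b\ge1$ and $\supp\xi\subset B_{r/2}$. By Lemma \ref{lem:T}(b) and \eqref{eq:r},
\begin{equation}\label{eq:par}
a\,\theta(r)^2\le\ep T,\qquad2\beta b\,\theta(r)\le\frac{\ep}{2(1-6\ep)}\le\ep .
\end{equation}

\begin{lemma}\label{lem:key2}
For all such $R$,
\begin{multline*}
\int\xi(x)\,\Pp_x\bigl(\tau_R\le(1-9\ep)T\bigr)\,m(dx)\\
\le2e^{-\ep a}\int_A\Bigl(\lambda G_\lambda\xi+e^{-(1+\ep)f(\rho)}\Bigr)dm+Cr^{-\delta/4}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $h=\lambda G_\lambda^{B_R}\xi$.

\smallskip
\emph{Step 1: a function of $\rho$.}
Let $\bar\theta=\theta\wedge\theta(r)$ on $[0,R)$ and $\bar\theta=0$ on $[R,\infty)$, and put
\[
u(x)=\int_r^{r\vee(\rho(x)+b)}\bar\theta\,ds .
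\]
Then $u=0$ on $\{\rho\le r-b\}$, and $u=(1-\ep)T$ on $\{\rho\ge R-b\}$. Since $\bar\theta$ is nonincreasing and $b\le r/4$,
\[
|\D u(x,y)|\le\I_A(x)\,\bar\theta(\rho(x))\,|\D\rho(x,y)|\qquad\text{whenever }|\D\rho(x,y)|\le b .
\]
The chain rule and (E-1) now give
\begin{equation}\label{eq:mu}
\tilde\mu(dx):=\mc_{u,u}(dx)+\int_X\I_{\{|\D\rho|\le b\}}(\D u)^2J(dx,dy)\le\I_A\,\bar\theta(\rho)^2\,m(dx).
\end{equation}

\smallskip
\emph{Step 2: a function of $h$.}
Let $\omega(s)=\exp(-a-(1+\ep)f(s))$. For $z>0$, define
\[
\sigma(z)=\sup_{0\le s<R}\bar\theta(s)^2\Bigl(1\wedge\frac z{\omega(s)}\Bigr)^{\ep},\qquad q(z)=\frac z{\sigma(z)} .
\]
The function $\sigma$ is positive and nondecreasing, and $z^{-\ep}\sigma(z)$ is nonincreasing. In particular $\sigma$ is continuous. Put
\[
\eta(z)=\int_{\omega(R)}^{\omega(R)+z}\frac{dy}{q(y)}\quad(0\le z\le1),\qquad Q=\frac1{\eta'(h)}=q\bigl(\omega(R)+h\bigr).
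\]
We need three properties of these functions. First, $\bar\theta(s)^2q(z)\le z\vee\omega(s)$, and so
\begin{equation}\label{eq:Q}
\bar\theta(\rho)^2Q\le h+\omega(\rho)\qquad\text{on }B_R .
\end{equation}

Second, suppose that $\sigma(z)>t>0$. Then $t<\theta(r)^2$, and there is $s\le\ell(t)$ with $\theta(r)^2(z/\omega(s))^\ep>t$. Hence $z>\omega(\ell(t))\,(t/\theta(r)^2)^{1/\ep}$. By Fubini's theorem, Lemma \ref{lem:T}(a) and \eqref{eq:par},
\begin{equation}\label{eq:eta}
\begin{aligned}
\eta(1)\le\int_0^2\sigma(z)\frac{dz}z
&\le\int_0^{\theta(r)^2}\Bigl(\log2+a+(1+\ep)f(\ell(t))+\frac1\ep\log\frac{\theta(r)^2}t\Bigr)dt\\
&\le(1+\ep)T+3a\,\theta(r)^2\le(1+4\ep)T .
\end{aligned}
\end{equation}

Third, if $0<z_1<z_2$ and $z\in[z_1,z_2]$, then
\[
q(z)\le q(z_2)(z/z_2)^{1-\ep}\le q(z_2)\bigl(\ep+(1-\ep)z/z_2\bigr),\qquad q(z_2)z_1/z_2\le q(z_1).
\]
So the arithmetic mean of $q$ over $[z_1,z_2]$ is at most $\frac{1+\ep}2(q(z_1)+q(z_2))$. The harmonic mean is no larger. Therefore
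\begin{equation}\label{eq:mean}
\frac{\D h}{\D(\eta(h))}\le\frac{1+\ep}2\bigl(Q(x)+Q(y)\bigr)\qquad\text{whenever }h(x)\ne h(y).
\end{equation}

\smallskip
\emph{Step 3: the test function.}
Define
\[
S=2u+\eta(h)-\eta(1),\qquad W=\exp\bigl(\beta\,(S_+\wedge S_*)\bigr).
\]
Then $1\le W\le e^a$, and $W=1$ on $\supp\xi$. Outside $B_R$, the function $S$ equals the constant $S_\infty=2(1-\ep)T-\eta(1)$, and $S_\infty\ge S_*$ by \eqref{eq:eta}. Since $S-S_\infty\in\cF_{B_R}$, it follows that $e^a-W\in\cF_{B_R}$. With $p=\int(\xi-h)\,dm$, equation \eqref{eq:res} becomes
\begin{equation}\label{eq:test}
\lambda(e^a-1)p+\lambda\int h(W-1)\,dm=-\mc_{h,W}(X)-\iint\D h\,\D W\,dJ .
\end{equation}
For the local term, \eqref{eq:CS} gives
\[
-\mc_{h,W}=\beta W\I_{\{0<S<S_*\}}\bigl(-2\mc_{h,u}-Q^{-1}\mc_{h,h}\bigr)\le\lambda WQ\,\mc_{u,u}.
\]

Next consider a pair $(x,y)$ with $|\D\rho|\le b$ and $\D h\,\D W<0$. Then $\D S$ and $\D(\eta(h))$ have opposite signs, so that $|\D S|\le2|\D u|\le2b\,\theta(r)$. By \eqref{eq:par},
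\[
|\D W|\le\beta e^{\ep}\bigl(W(x)\wedge W(y)\bigr)|\D S| .
\]
Moreover,
\[
|\D h\,\D S|=-2\D h\,\D u-\D h\,\D(\eta(h))\le(\D u)^2\frac{\D h}{\D(\eta(h))} .
\]
With \eqref{eq:mean}, we obtain
\[
-\D h\,\D W\le\frac\lambda2\bigl(W(x)Q(x)+W(y)Q(y)\bigr)(\D u)^2 .
\]
This inequality is trivial when $\D h\,\D W\ge0$. By symmetry, \eqref{eq:mu} and \eqref{eq:Q}, the local term and the pairs with $|\D\rho|\le b$ contribute to the right side of \eqref{eq:test} at most
\[
\lambda\int WQ\,d\tilde\mu\le\lambda\int_A\Bigl(Wh+e^{-(1+\ep)f(\rho)}\Bigr)dm .
\]

For the remaining pairs we use $|\D h\,\D W|\le e^a(h(x)+h(y))$ and (E-3). Note that $1/\lambda\le T\le\ep^{-2}T_f(r)\le\ep^{-2}(4a)^2T_f(b)$. Since $a\le\frac\delta2\log r$, these pairs contribute at most
\[
\frac{Ce^a}{b^\delta\,T_f(b)}\le C\lambda\,a^{2+\delta}e^ar^{-\delta}\le C\lambda\,r^{-\delta/4}.
\]
The term $\lambda\int_Ah(W-1)\,dm$ is absorbed by the left side of \eqref{eq:test}, and we arrive at
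\begin{equation}\label{eq:p}
(e^a-1)p\le\int_A\Bigl(h+e^{-(1+\ep)f(\rho)}\Bigr)dm+Cr^{-\delta/4}.
\end{equation}

Finally, $\lambda(1-9\ep)T\le(1-\ep)a$, because $(1-\ep)(1-6\ep)e^{-2\ep}\ge1-9\ep$. By \eqref{eq:Lap} and Markov's inequality, the quantity to be estimated is at most $e^{(1-\ep)a}p$. The lemma follows from \eqref{eq:p}, $e^a-1\ge e^a/2$ and $h\le\lambda G_\lambda\xi$.
\end{proof}

When $f$ grows very slowly, the factors $e^{-\ep a}$ are not summable along a geometric sequence of scales. The summability will come from the integrals over the annuli.

\begin{proof}[Proof of \eqref{eq:thm2}]
Choose $R_n\uparrow\infty$ with $T_f(R_n)=(1+\ep)^n$, and let $r_n,a_n,\lambda_n,A_n$ be the objects attached to $R_n$. We consider only $n\ge n_0$, with $n_0$ large. By \eqref{eq:r}, $r_n$ is bounded below by a growing geometric sequence, and $T_f(r_n/2)\ge\ep^2(1+\ep)^n/4$. Hence there is a fixed integer $l$ with $r_n/2\ge R_{n-l}$. In particular, no point lies in more than $l$ of the sets $A_n$.

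We claim that the bounds of Lemma \ref{lem:key2} are summable in $n$. By (E-2), $m(\{f(\rho)<y\})\le Ce^y$, so $e^{-(1+\ep)f(\rho)}$ is integrable. Also $\int\lambda_nG_{\lambda_n}\xi\,dm\le1$ and $e^{-\ep a_n}\le r_n^{-\ep\delta/2}+e^{-\ep^2f(r_n)}$. It therefore suffices to sum
\[
d_n=e^{-\ep^2f(r_n)}\int_{A_n}\lambda_nG_{\lambda_n}\xi\,dm .
\]
By the maximal ergodic theorem for semigroups that contract both $L^1$ and $L^\infty$ \cite[Section VIII.7]{DS}, the function $\xi^*=\sup_{t>0}t^{-1}\int_0^tP_s\xi\,ds$ belongs to $L^\alpha(X;m)$ for every $\alpha\in(1,\infty)$. Moreover,
\[
\lambda G_\lambda\xi=\int_0^\infty\lambda^2te^{-\lambda t}\Bigl(\frac1t\int_0^tP_s\xi\,ds\Bigr)dt\le\xi^* .
\]
Put $I(s)=1+\int_{B_s}\xi^*\,dm$. H\"older's inequality and (E-2) give $I(s)\le Ce^{\ep^2f(s)/2}$. For $1\le y\le y'$ we have $y^{-2}\bigl(1\wedge(y'-y)\bigr)\le2(1/y-1/y')$. Consequently,
\[
d_n\le C\,\frac{1\wedge\bigl(I(R_n)-I(r_n/2)\bigr)}{I(r_n/2)^2}\le2C\Bigl(\frac1{I(R_{n-l})}-\frac1{I(R_n)}\Bigr).
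\]
The right side telescopes, and the claim follows.

By the Borel--Cantelli lemma, for $m$-a.e.\ $x\in\{\xi>0\}$ and $\Pp_x$-almost surely, $\tau_{R_n}>(1-9\ep)T_f(R_n)$ for all large $n$. For $R_n\le R\le R_{n+1}$, this gives
\[
\tau_R\ge\frac{1-9\ep}{1+\ep}\,T_f(R).
\]
Letting $\ep$ and $\xi$ run through suitable sequences proves the first inequality in \eqref{eq:thm2}. The second follows from it, since $\tau_R\le t$ for $R=\rho(Z_t)$.
\end{proof}

The converse part of Theorem \ref{thm2} is Proposition \ref{prop:rate} below.

\section{Examples}\label{sec:ex}

In this section, a form given by an explicit formula is understood as the closure from the compactly supported Lipschitz functions.

\subsection{Sharpness Examples}

\begin{proposition}\label{prop:dist}
For a nonincreasing function $\sigma:(0,\infty)\to[0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(a)] Every form that has a radial function $\rho$ with $\mu_\rho=\Gamma[\rho]\,m$ finite on balls and $m(\{\Gamma[\rho]>s\})\le\sigma(s)$ for all $s>0$ is conservative.
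\item[(b)] $\int_0^\infty\log(1+\sigma(s))\,ds<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Theorem \ref{thm1}(ii) shows that (b) implies (a). Suppose that (b) fails. We may assume that $\sigma(\infty)=0$, since otherwise we can replace $\sigma$ by $\sigma(\infty)\wedge s^{-1}$. With $|\cdot|$ the Lebesgue measure, let $\gamma(y)=|\{\sigma>y\}|$ for $y>0$. This function is finite and nonincreasing, $|\{\gamma>s\}|\le\sigma(s)$, and
\[
\int_0^\infty\frac{\gamma(y)}{1+y}\,dy=\int_0^\infty\log(1+\sigma(s))\,ds=\infty .
\]
If the first integral diverges at infinity, put $l=\infty$ and $a(x)=\gamma(1+x)$. Otherwise it diverges at $0$; then choose $l>0$ with $\gamma(l)>0$, and put $a(x)=\gamma(l-x)$. In both cases $a$ and $1/a$ are locally bounded on $X=[0,l)$, $|\{a>s\}|\le\sigma(s)$, and
\[
I(x)=1+\int_0^x\frac{a(y)}{1+y}\,dy\longrightarrow\infty\qquad(x\uparrow l).
\]
Let $m$ be the Lebesgue measure on $X$, and let $\cE[u]=\int c\,(u')^2dx$ with $c=(1+x)^2I^2/a$. Then $\rho=\log I$ is a radial function with relatively compact balls, and $\Gamma[\rho]=a$. The diffusion has generator $(cu')'$ and is reflected at $0$. Started from $x$, it has mean lifetime
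\[
\int_x^l\frac{y\,dy}{c(y)}\le\int_0^l\frac{I'}{I^2}\,dy=1 .
\]
Hence (a) fails.
\end{proof}

\begin{proposition}\label{prop:rate}
For every growth function $f$ there is a diffusion on $[0,\infty)$ which satisfies {\rm(E)} with $\rho(x)=x$ and gives equality in \eqref{eq:thm2}.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:o}
\theta_R(0)^2=o(T_f(R))\qquad(R\to\infty).
\end{equation}
Let $s_0=\inf_t\ell(t)$. By \eqref{eq:contact} and continuity, $g_R(s_0)=f(s_0)$, so $s_0>0$. Since $g_R$ is linear on $[0,s_0]$, we have $\theta_R(0)=s_0/f(s_0)$. Also $\theta_R(0)^2f(s_0)\le T_f(R)$ by Lemma \ref{lem:T}(a). Distinguishing $s_0\le y$ from $s_0>y$, we get
\[
\theta_R(0)^2\le\max\bigl\{y^2/f(0)^2,\ T_f(R)/f(y)\bigr\}\qquad\text{for every }y>0 .
\]
As $f$ and $T_f$ are unbounded, \eqref{eq:o} follows.

Next we construct radii $0=R_0<R_1<\cdots\to\infty$ and a locally absolutely continuous $g<f$ with $g(0)=0$, such that $g'$ is locally bounded below by positive constants and
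\begin{equation}\label{eq:G}
\int_0^{R_n}\frac{ds}{g'(s)}\le\Bigl(1+\frac1n\Bigr)T_f(R_n)\qquad(n\ge1).
\end{equation}
Suppose that $g$ is defined on $[0,R']$, where $R'=R_{n-1}$. Put
\[
c=g(R'),\quad\alpha=\frac12\Bigl(1-\frac c{f(R')}\Bigr),\quad K=2c+1,\quad\chi(y)=\alpha(y\wedge K)+(y-K)_+ .
\]
For $R\ge R'+1$, extend $g$ to $[R',R]$ by $g(s)=c+\chi(g_R(s))-\chi(g_R(R'))$. If $g_R(s)\le K$, then $g(s)\le c+\alpha f(s)<f(s)$. Otherwise $g(s)\le c+g_R(s)-K/2<f(s)$. Moreover,
\[
\int_{R'}^R\frac{ds}{g'}\le T_f(R)+\frac1\alpha\int_{\{g_R\le K\}}\theta_R^2\,g_R'\,ds\le T_f(R)+\frac K\alpha\,\theta_R(0)^2 .
\]
By \eqref{eq:o}, any sufficiently large $R$ can serve as $R_n$.

Now let $m(dx)=g'e^g\,dx$ and $\cE[u]=\int(u')^2dm$ on $[0,\infty)$. Then $V=e^g-1$, and (E) holds. For $x<R$,
\[
\Ee_x[\tau_R]=\int_x^R\frac{V}{V'}\,ds\le\int_0^R\frac{ds}{g'} .
\]
By \eqref{eq:G} and Fatou's lemma, $\liminf_{R\to\infty}\tau_R/T_f(R)$ has mean at most $1$. By \eqref{eq:thm2} it is at least $1$, so it equals $1$ almost surely. Since $Z_{\tau_R}=R$, equality also holds in the second part of \eqref{eq:thm2}.
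\end{proof}

\subsection{Unbounded Coefficients}

\begin{example}\label{ex:Lp}
Suppose that $\mu_\rho=\Gamma[\rho]\,m$. Let $1<p<\infty$ and $K(r)=\|\Gamma[\rho]\|_{L^p(B_r)}$. By Chebyshev's inequality,
\[
\Lambda(\rho;B_r)\le\int_0^\infty\log\bigl(1+(K(r)/s)^p\bigr)ds=C_pK(r).
\]
So the form is conservative if $\int_1^\infty r\,dr/(1+K(r))=\infty$, and in particular if
\begin{equation}\label{eq:Lp}
\liminf_{r\to\infty}\frac1{r^{2p}}\int_{B_r}\Gamma[\rho]^p\,dm<\infty .
\end{equation}
On $\R^d$ or $\Z^d$, $d\ge3$, with the Lebesgue or counting measure and $\rho(x)=|x|$, it thus suffices that $\Gamma[\rho]^{d/2}$ has bounded averages over the balls $B_r$.

For spaces of exponential growth, suppose instead that $\int_{B_r}e^{c\Gamma[\rho]}dm\le e^{Cr}$ for some $c,C>0$ and all $r\ge1$. Then $\Lambda(\rho;B_r)\le\int_0^\infty\log(1+e^{Cr-cs})\,ds=O(r^2)$, and the form is again conservative.
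\end{example}

\begin{example}\label{ex:noM}
Let $d\ge3$ and $0<\alpha<2$. Choose a continuous $a\ge1$ on $\R^d$ with $a(t,0,\dots,0)=1+t^4$ and $a-1\in L^{d/2}(\R^d)$. In $L^2(\R^d;dx)$, consider the transient form
\[
\cE[u]=\int a\,|\nabla u|^2\,dx+\iint\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\,dx\,dy .
\]
Let $J_1$ consist of the jumps longer than $1$. For $\rho(x)=|x|$ we have $\Gamma[\rho]\le a+C$. So \eqref{eq:Lp} holds with $p=d/2$, and the form is conservative.

However, no radial function satisfies (M). Such a function would obey $|\nabla\rho|^2\le M/a$. It would be Lipschitz, and bounded on the first coordinate axis. It would therefore be bounded on an infinite cylinder, which contradicts $V(r)<\infty$.
\end{example}

\subsection{Volume and Capacity Tests}

\begin{example}\label{ex:ends}
Choose $C^1$ functions $f_\pm$ on $[0,\infty)$ with $f_\pm(0)=0$, $f_\pm'\ge1$ and
\[
f_+(r)\vee f_-(r)\ge r^3,\qquad\liminf_{r\to\infty}f_\pm(r)/r^2=0 .
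\]
To obtain them, let the two functions take turns in growing with slope $1$ on very long intervals. On $X=\R$, let $m$ have density $e^{f_\pm(r)}$ at $\pm r$, and let $\cE[u]=\int(u')^2dm$. Condition (M) holds for $\rho(x)=|x|$. For every radial function satisfying (M), there is $c>0$ with $B_r\supset[-cr,cr]$ for large $r$. Hence
\[
\Capa(B_r)\ge\max_\pm\Bigl(\int_{cr}^\infty e^{-f_\pm}ds\Bigr)^{-1}\ge e^{(cr)^3},
\]
and \eqref{eq:cap} fails. On the other hand, take $r_n^\pm\to\infty$ with $f_\pm(r_n^\pm)=o((r_n^\pm)^2)$. Let $\phi_n$ be the tent function on $[-r_n^-,r_n^+]$ with $\phi_n(0)=1$. Then $\phi_n\to1$ and
\[
\Lambda(1-\phi_n)\le\sum_\pm(r_n^\pm)^{-2}\log\bigl(1+r_n^\pm e^{f_\pm(r_n^\pm)}\bigr)\longrightarrow0 ,
\]
so Theorem \ref{thm1}(i) applies.
\end{example}

\begin{example}
If $f$ is concave, then $g_R$ is linear and $T_f(R)=R^2/f(R)$. If $f(r)=1+cr^\alpha$ with $1<\alpha\le2$, then for large $R$ the function $g_R$ coincides with $f$ outside a fixed interval, and $T_f(R)\sim\int_1^Rdr/f'(r)$. Under (E-1) and (E-3), Theorem \ref{thm2} therefore gives the following almost sure bounds as $t\to\infty$.
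\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
V(r)\text{ is at most a multiple of}&\rho(Z_t)\text{ is at most}\\ \hline
(\log\log r)^N&(1+o(1))\sqrt{Nt\log\log\log t}\\
(\log r)^N&(1+o(1))\sqrt{Nt\log\log t}\\
r^N&(1+o(1))\sqrt{(N/2)\,t\log t}\\
\exp(cr^\alpha),\quad0<\alpha\le1&(1+o(1))\,(ct)^{1/(2-\alpha)}\\
\exp(cr^\alpha),\quad1<\alpha<2&(1+o(1))\,\bigl(c\alpha(2-\alpha)t\bigr)^{1/(2-\alpha)}\\
\exp(cr^2)&\exp\bigl((2c+o(1))t\bigr)
\end{array}
\]
In the last three lines (E-3) is automatic. By Proposition \ref{prop:rate}, none of the constants can be lowered.
\end{example}

\end{document}
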